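\documentclass[reprint,aps,prl]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sG}{\mathsf G}
\newcommand{\sB}{\mathsf B}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}

\begin{document}

\title{Sharp Anomaly Bounds and R\'enyi Inequalities in Superconformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four inequalities for the supersymmetric R\'enyi entropy $\bar S_\alpha$, two of them conditional on a bound on the thermal entropy, were previously used to argue that $a/c\geq 3/7$ in six-dimensional $(2,0)$ theories. We obtain optimal two-sided bounds with half as much supersymmetry. It is proved that every interacting theory in the classification of six-dimensional $(1,0)$ superconformal field theories obeys $9199/19068\leq a/c\leq 4237/7084$, or roughly $0.482\leq a/c\leq 0.598$. The two ends are reached only by copies of the rank-one E-string and of the minimal $\mathfrak{su}(3)$ theory. The same two theories bound the stress tensor three-point function, well inside the conformal collider window. Given the anomaly formula for $\bar S_\alpha$, they also bound $\bar S_\alpha/\bar S_1$ at every $\alpha$. The assumed entropy bound then follows, and the four inequalities extend to an infinite hierarchy. This hierarchy holds in two and four dimensions as well.
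\end{abstract}

\maketitle

\section{Introduction}

Weyl anomaly coefficients measure the degrees of freedom of a conformal field theory, and their ratios are not arbitrary. In four dimensions, positivity of energy flux confines $a/c$ to an interval whose ends are free theories~\cite{HM,HLMPR}. In six dimensions the same argument constrains only the $c$-type anomalies, because $a$ first appears in the four-point function of the stress tensor. Entanglement offers another route, since $a$ fixes the universal entropy of a ball~\cite{CHM}.

This route was proposed by Zhou~\cite{Zhou} for superconformal field theories (SCFTs). Let $s_\alpha$ be the supersymmetric R\'enyi entropy $\bar S_\alpha$~\cite{NY} of a ball, per unit regularized volume of $\mathbb H^{d-1}$. The inequalities of~\cite{Zhou} are
\begin{align}
\partial_\alpha s_\alpha&\leq0, & \partial_\alpha^2\big[(\alpha-1)s_\alpha\big]&\leq0,\label{Z1}\\
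\partial_\alpha\Big[\frac{\alpha-1}{\alpha}s_\alpha\Big]&\geq0, & \partial_\alpha\big[(\alpha-1)s_\alpha\big]&\geq0.\label{Z2}
\end{align}
The second pair was derived by assuming that the thermal entropy and R-charge on $\mathbb H^{d-1}$ obey $S\geq2\pi Q$ at $\alpha\to\infty$. In six dimensions the outcome was $a/c\geq3/7$ for $(2,0)$ theories, whose actual values lie between $4/7$ and $1$~\cite{CDY}.

Less is known for the much larger class of $(1,0)$ theories. Their Weyl anomalies $a,c_1,c_2,c_3$ are linear in the 't~Hooft anomalies~\cite{CDI1,YZ,BT,CDI2}. So is the formula for $\bar S_\alpha$ proposed in~\cite{YZ}, on which (\ref{Z1}) and (\ref{Z2}) can be imposed as conditional constraints. Writing $c\equiv c_3$, the collider bounds are $5/9\leq c_1/c\leq10/9$~\cite{CDI2}. C\'ordova, Dumitrescu and Intriligator proved $a>0$ for theories with a tensor branch~\cite{CDI3}. We know of no sharp bound on $a/c$ for this class.

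In this letter we find the sharp bounds. The anomaly polynomial has three independent ratios of coefficients. In a suitable basis, we show that one interacting theory minimizes all three and another maximizes all three. It follows that
\begin{equation}\label{main}
\frac{9199}{19068}\leq\frac ac\leq\frac{4237}{7084},\qquad
\frac{1820}{2043}\leq\frac{c_1}{c}\leq\frac{260}{253}.
\end{equation}
The inequalities (\ref{Z1}), (\ref{Z2}) and the condition $S\geq2\pi Q$ come out as consequences.

The inputs for (\ref{main}) are the classification of tensor branches~\cite{class,BJKTV}, which includes every known interacting theory, and the standard anomaly formulas. Statements about $\bar S_\alpha$ also use its expression in terms of anomalies. For minimal supersymmetry this is the formula of~\cite{YZ}, which has been checked in many cases but not derived in general. The bounds (\ref{main}) do not depend on it.

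We first express the anomalies through tensor branch data and prove the bounds on the three ratios. We then derive the entropy inequalities and discuss applications. The appendix gives a weaker bound on $a/c$ that needs less of the classification.

\section{R\'enyi Polynomial}

The anomaly polynomial of a $(1,0)$ theory is
\begin{equation}
24\,\mathcal I_8=\kappa_1c_2(R)^2+\kappa_2c_2(R)p_1+\kappa_3p_1^2+\kappa_4p_2 .
\end{equation}
We normalize all Weyl anomalies to one for a free $(2,0)$ tensor multiplet. Then~\cite{CDI1,CDI2}
\begin{align}
7a&=16(\kappa_1-\kappa_2+\kappa_3)+6\kappa_4,\nonumber\\
c&=4\kappa_1-6\kappa_2+8\kappa_3+2\kappa_4,\label{weyl}\\
3c_1&=12\kappa_1-14\kappa_2+16\kappa_3+8\kappa_4,\nonumber
\end{align}
and $c_2=2c_1-c$. Following~\cite{YZ}, define $P(\nu)$ to be $24\,\mathcal I_8$ evaluated at
\begin{equation}\label{subs}
c_2(R)=-\tfrac14(\nu+3)^2,\quad p_1=\nu^2+3,\quad p_2=3\nu^2+3 .
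\end{equation}
This quartic obeys $P(1)=P'(1)$, so it can be written as
\begin{equation}\label{rdef}
P(\nu)=r_0\,\nu+(\nu-1)^2(r_1+r_2\nu+r_3\nu^2).
\end{equation}
The vector $r=(r_0,r_1,r_2,r_3)$ is linear in the $\kappa$'s. Comparison with (\ref{weyl}) gives
\begin{equation}\label{dict}
r_0=7a,\quad r_1+r_2+r_3=\tfrac32c,\quad r_2+2r_3=c-\tfrac34c_1 .
\end{equation}
Hyper, tensor and vector multiplets have
$240\kappa=(0,0,7,-4)$, $(240,120,23,-116)$ and $(-240,-120,-7,4)$~\cite{CDI2}. Their $r$ vectors are
\begin{gather}
\sH=\tfrac1{240}(88,51,14,7),\qquad \sT=\tfrac1{30}(199,33,2,1),\nonumber\\
\sV=\tfrac1{30}(-251,-57,2,1).\label{free}
\end{gather}

\subsection{Tensor branch data}

An interacting theory will mean a theory of the classification~\cite{class}, frozen phase included, or a product of such theories, with decoupled free multiplets removed. It is described by a graph with one node per tensor multiplet. We use the following facts, which can be read from Section 2 and Tables 1--6 of~\cite{BJKTV}.

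(i) The Dirac pairing $\Omega_{ij}$ is a positive definite symmetric integer matrix with non-positive off-diagonal entries. Two nodes are adjacent if $\Omega_{ij}\neq0$. We write $n_i=\Omega_{ii}\leq12$.

(ii) A node carries a simple gauge algebra or is empty. The empty nodes are called $\syp(0)$ if $n=1$ and $\su(1)$ if $n=2$. One has $n\leq 3$ for $\su(N)$, $n=1$ for $\syp(k\geq2)$ and $n\leq4$ for $\so(N\geq7)$.

(iii) Call a node \emph{heavy} if $n\geq3$ and \emph{light} otherwise. Heavy nodes carry $\su(3)$, $\so(N\geq7)$ or an exceptional algebra. They are never adjacent to each other. A neighbor of a heavy node is of one of four types:
\begin{itemize}
\item[(a)] $\syp(0)$, which has at most two neighbors;
\item[(b)] $\syp(k\geq1)$ with $n=1$, whose heavy neighbors have $n\leq4$;
\item[(c)] $\su(2)$ with $n=2$, which has just one heavy neighbor, $\mathfrak g_2$ or $\so(7)$ with $n=3$;
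\item[(d)] $\su(k\geq8)$ with $n=2$, whose heavy neighbor is $\so(N)$ with $n=4$.
\end{itemize}
These edges have $\Omega_{ij}=-1$, except for $\Omega_{ij}=-2$ in (d).

The anomaly polynomial is the sum of the multiplet contributions and the Green--Schwarz term~\cite{OSTY}
\begin{equation}\label{GS}
\tfrac12\sum_{ij}(\Omega^{-1})_{ij}X_iX_j,\qquad X_i=y_i\,c_2(R)-\tfrac14K_i\,p_1 .
\end{equation}
Here $y_i$ is the dual Coxeter number, with $y_i=1$ for an empty node. One has $K_i=2-n_i$, except for the frozen node $\su(N\geq8)$ with a symmetric hypermultiplet, where $n_i=1$ and $K_i=-1$. The number of gauge-neutral hypermultiplets is at most the number of $\su(1)$ nodes.

Set $\rho_i=1+K_i/y_i$. On a gauge node, cancellation of the mixed gravitational anomaly gives $3K_i=t_i-y_i$. Here $t_i\geq0$ is the total Dynkin index of the hypermultiplets, normalized so that the adjoint has index $y_i$. Therefore
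\begin{equation}\label{rho}
\rho_i\geq\tfrac23,\qquad t_i=(3\rho_i-2)y_i ,
\end{equation}
and $n_i\leq2+y_i/3$ on a heavy node. Empty nodes have $\rho_i=2$ or $1$.

Let $D_i$ be the dimension of the gauge algebra. It equals $y^2-1$, $2y^2-3y+1$ and $(y+1)(y+2)/2$ for $\su$, $\syp$ and $\so$. The exceptional algebras have
\begin{equation}\label{exc}
(y,D)=(4,14),(9,52),(12,78),(18,133),(30,248).
\end{equation}
With the above limits on $n_i$, these values give
\begin{equation}\label{dim}
D_i\leq2y_i^2,\qquad n_iD_i\leq4y_i^2 .
\end{equation}

Let $N_i$ count the hypermultiplets charged under node $i$. A representation of index $t$ and Casimir $C$ has dimension $tD/C$. The Casimir of a nontrivial irreducible representation is at least $3/8$ of that of the adjoint, the extreme case being the $\su(2)$ doublet. Hence
\begin{equation}\label{hyp}
N_i\leq\tfrac83(3\rho_i-2)D_i .
\end{equation}
We put $N_i=1$ for $\su(1)$ and $N_i=0$ for $\syp(0)$. The total number of hypermultiplets then obeys $n_H\leq\sum_iN_i$.

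Under (\ref{subs}), $X_i$ becomes $-\frac14y_i[\rho_i(\nu^2+3)+6(\nu+1)]$. This gives
\begin{equation}\label{total}
r=\sum_{ij}(\Omega^{-1})_{ij}\,y_iy_j\,\sG(\rho_i,\rho_j)+\sum_i(\sT+D_i\sV)+n_H\sH ,
\end{equation}
where
\begin{multline}
\sG(\rho,\sigma)=\tfrac34\Big(16(\rho+3)(\sigma+3),\ 9(\rho+2)(\sigma+2),\\
6(\rho+\sigma)+2\rho\sigma,\ \rho\sigma\Big).
\end{multline}

\subsection{Reduction to single nodes}

Let $A$ be a set of mutually non-adjacent nodes. For $j,l\notin A$ define
\begin{align}
(y'_j,K'_j)&=(y_j,K_j)+\sum_{i\in A}\frac{|\Omega_{ij}|}{n_i}(y_i,K_i),\nonumber\\
\Omega'_{jl}&=\Omega_{jl}-\sum_{i\in A}\frac{\Omega_{ji}\Omega_{il}}{n_i}.\label{schur}
\end{align}
Completing the square in (\ref{GS}) gives
\begin{equation}
X^T\Omega^{-1}X=\sum_{i\in A}X_i^2/n_i+X'^T\Omega'^{-1}X' .
\end{equation}
For $\syp(0)$ nodes this is the familiar blow-down~\cite{OSTY}. We write $n'_j=\Omega'_{jj}$, $\rho'_j=1+K'_j/y'_j$ and
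\begin{equation}
Y_j=y_j'^2/n'_j\geq y_j^2/n_j\geq\tfrac12 .
\end{equation}
Each $\rho'_j$ is a weighted average of the $\rho$'s, so $\rho'_j\geq2/3$.

The matrix $\Omega'$ is again positive definite with non-positive off-diagonal entries. Its inverse therefore has non-negative entries, and $(\Omega'^{-1})_{jj}\geq1/n'_j$~\cite{BP}. Now let $\Lambda$ be a linear form with $\Lambda(\sG(\rho'_j,\rho'_l))\geq0$ for all $j,l\notin A$. Dropping the off-diagonal terms yields
\begin{equation}\label{reduce}
\Lambda(r)\geq\sum_{i\in A}\Lambda(\sB_i)+\sum_{j\notin A}\Lambda(\sB'_j)+n_H\Lambda(\sH),
\end{equation}
where
\begin{align}
\sB_i&=(y_i^2/n_i)\,\sG(\rho_i,\rho_i)+\sT+D_i\sV,\nonumber\\
\sB'_j&=Y_j\,\sG(\rho'_j,\rho'_j)+\sT+D_j\sV .
\end{align}
Playing the Green--Schwarz term against the vector multiplets is the idea behind the proof of $a>0$ in~\cite{CDI3}. The forms we need are not positive on every $\sG(\rho_i,\rho_j)$, so the choice of $A$ will matter.

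\section{Inequalities of anomaly coefficients}

The minimal $\su(3)$ theory is a single node with $n=3$. The rank-one E-string is a single $\syp(0)$ node. By (\ref{total}) their vectors are, respectively,
\begin{align}
r^-&=3\sG(\tfrac23,\tfrac23)+\sT+8\sV=\tfrac1{10}(4237,1299,206,13),\nonumber\\
r^+&=\sG(2,2)+\sT=\tfrac1{30}(9199,3273,722,91).\label{rpm}
\end{align}

\noindent\textbf{Theorem.} \emph{Every interacting theory has $r_0>0$, and the ratios $x_k=r_k/r_{k-1}$ satisfy}
\begin{gather}
\frac{1299}{4237}\leq x_1\leq\frac{3273}{9199},\qquad
\frac{206}{1299}\leq x_2\leq\frac{722}{3273},\nonumber\\
\frac{13}{206}\leq x_3\leq\frac{91}{722}.\label{thm}
\end{gather}
\emph{Any one lower bound is attained only by copies of the minimal $\su(3)$ theory. Any one upper bound is attained only by copies of the rank-one E-string.}

\medskip
Define two triples of linear forms,
\begin{align*}
L&=(4237r_1-1299r_0,\ 1299r_2-206r_1,\ 206r_3-13r_2),\\
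U&=(3273r_0-9199r_1,\ 722r_1-3273r_2,\ 91r_2-722r_3).
\end{align*}
Inequalities between triples are meant componentwise. We will prove $L(r)\geq0$ and $U(r)\geq0$, with the stated cases of equality. The first components cannot both vanish, and together they force $r_0>0$. The theorem then follows.

\subsection{Lower bounds}

Direct substitution gives $L(\sH)>0$ and
\begin{equation}
L(\sT)=(-3956,-140,6),\quad L(\sV)=(2818,478,6),
\end{equation}
\begin{equation}
\tfrac43L(\sG)=\begin{pmatrix}17349\rho\sigma+13914(\rho+\sigma)-34524\\ 744\rho\sigma+4086(\rho+\sigma)-7416\\ 180\rho\sigma-78(\rho+\sigma)\end{pmatrix}.
\end{equation}
Each component increases with $\rho$ and $\sigma$ when $\rho,\sigma\geq2/3$. The function $\ell(\rho)=L(\sG(\rho,\rho))$ is convex, with
\begin{align}
\ell(\tfrac23)&=-(6196,1228,18), & \ell'(\tfrac23)&=(38220,6873,63),\nonumber\\
\ell(\tfrac78)&>(2331,228,0), & \ell(1)&\geq(7989,1125,18).\label{ell}
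\end{align}
Take $A$ to be the set of heavy nodes.

To apply (\ref{reduce}) it is enough to show $\rho'_j\geq7/8$ on every light node. This is the statement $z'_j\geq0$, where $z=y+8K$ transforms as in (\ref{schur}). Every light node has $z_j\geq0$, so only the neighbors of heavy nodes need checking. A heavy node has $z_i\geq-5(n_i-2)$ by (\ref{rho}). We go through the four types.

(a) Here $z_j=9$, and each heavy neighbor has $z_i/n_i\geq-25/6$. So $z'_j\geq9-25/3$.

(b) Here $z_j\geq10$ and $z_i\geq-10$. The condition $n'_j>0$ gives $\sum_i1/n_i<1$, so $z'_j\geq0$.

(c) Here $z_j=2$ and $z_i\geq-4$. So $z'_j\geq2-4/3$.

(d) Here $z_j\geq8$ and $z_i\geq-10$. The condition $n'_j>0$ allows only one heavy neighbor, so $z'_j\geq8-5$.

Thus (\ref{reduce}) applies. We next show $L(\sB'_j)>0$ for each light node. If $j$ is a gauge node, then $D_j\geq3$, and $L(\sT)+3L(\sV)>0$. If $j$ is empty with no heavy neighbor, then $\rho'_j\geq1$ and $Y_j\geq1/2$, and $\frac12\ell(1)+L(\sT)>0$. If $j$ is empty with a heavy neighbor $i$, then $n'_j\leq1$. Moreover $y_i\geq3(n_i-2)\geq n_i$, so $y'_j\geq2$ and $Y_j\geq4$. In this case we use $4\ell(\frac78)+L(\sT)>0$.

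It remains to treat a heavy node, whose index we drop. Since $\ell$ is convex and $\ell'(\frac23)\geq-3\ell(\frac23)$,
\begin{equation}
\ell(\rho)\geq3(1-\rho)\,\ell(\tfrac23)\qquad(\rho\geq\tfrac23).
\end{equation}
Put $m=(1-\rho)y^2/n=y(n-2)/n$. The identity $L(r^-)=0$ reads $3\ell(\frac23)=-8L(\sV)-L(\sT)$. Therefore
\begin{equation}\label{heavy}
L(\sB)\geq(D+1-9m)L(\sV)+(m-1)\big[L(\sV)-L(\sT)\big].
\end{equation}
The bracket is non-negative. From $3\leq n\leq2+y/3$ we get $1\leq m\leq y^2/(y+6)$. So it suffices that
\begin{equation}\label{lie}
(D+1)(y+6)\geq9y^2 .
\end{equation}
This is an equality for $\su(3)$. For $\so(N)$, twice the difference of the two sides is $y(y^2-9y+22)+24>0$. The inequality is also strict for the five pairs (\ref{exc}).

Every term on the right of (\ref{reduce}) is therefore non-negative, and $L(r)\geq0$. A component can vanish only if all nodes are heavy $\su(3)$ nodes. Such nodes are mutually non-adjacent, so the theory is a product of minimal $\su(3)$ theories.

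\subsection{Upper bounds}

Now
\begin{align}
U(\sT)&=(11592,576,-18),\nonumber\\
U(\sV)&=-(9906,1590,18),\\
U(\sH)&=-\big(\tfrac{12075}{16},\tfrac{75}2,\tfrac{63}4\big),\nonumber
\end{align}
\begin{equation}
\tfrac43U(\sG)=\begin{pmatrix}140148-8478(\rho+\sigma)-30423\rho\sigma\\ 25992-6642(\rho+\sigma)-48\rho\sigma\\ 546(\rho+\sigma)-540\rho\sigma\end{pmatrix}.
\end{equation}
Each component is affine in $\rho$ and in $\sigma$, so its minimum on a square is at a corner. Evaluating at the corners gives
\begin{align}
U(\sG)&\geq(69576,9495,317), & \rho,\sigma&\in[\tfrac23,1],\label{U1}\\
U(\sG)&\geq(34696,4468,317), & \rho,\sigma&\in[\tfrac23,\tfrac32].\label{U2}
\end{align}

This time take $A$ to be the set of $\syp(0)$ nodes. Two of them cannot be adjacent, since $\Omega$ is positive definite. Each has $\sB_i=r^+$, so $U(\sB_i)=0$. For $j\notin A$, the number $n'_j$ is a positive integer and
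\begin{equation}
K'_j=K_j+\sum_{i\in A}|\Omega_{ij}|\leq2-n_j+\sum_{i\in A}\Omega_{ij}^2=2-n'_j .
\end{equation}
There are thus two cases.

If $K'_j\leq0$, then $\rho_j\leq1$ and $\rho'_j\leq1$. Equations (\ref{dim}) and (\ref{hyp}) give $D_j\leq4Y_j$ and $N_j\leq11Y_j$. These bounds also hold for $\su(1)$. By (\ref{U1}),
\begin{equation}\label{case1}
U(\sB'_j+N_j\sH)\geq Y_j\,(21650,2722,71)+U(\sT).
\end{equation}

If $K'_j=1$, then $n'_j=1$. Also $y'_j\geq2$, because $j$ is either a gauge node or an $\su(1)$ node with a neighbor in $A$. Hence $\rho'_j\leq3/2$ and $Y_j\geq y_j^2$. Since $\rho_j\leq3/2$ as well, (\ref{dim}) and (\ref{hyp}) give $D_j\leq2Y_j$ and $N_j\leq14Y_j$. Again these hold for $\su(1)$. By (\ref{U2}),
\begin{equation}\label{case2}
U(\sB'_j+N_j\sH)\geq Y_j\,(4318,763,60)+U(\sT).
\end{equation}

In both cases $\rho'_j\in[\frac23,\frac32]$, so (\ref{U2}) allows us to use (\ref{reduce}). With $U(\sH)<0$ and $n_H\leq\sum_jN_j$, it gives
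\begin{equation}
U(r)\geq\sum_{j\notin A}U(\sB'_j+N_j\sH).
\end{equation}
Each summand is strictly positive by (\ref{case1}), (\ref{case2}) and $Y_j\geq1/2$. Hence $U(r)\geq0$, and a component vanishes only if every node is $\syp(0)$. This completes the proof of the theorem.

\section{Inequalities of supersymmetric R\'enyi entropy}

We do not use (\ref{Z1}) as an input, for the following reason. Its derivation in~\cite{Zhou} treats the R-symmetry twist as a positive operator $e^{2\pi(\alpha-1)\hat Q}$ with $\hat Q$ Hermitian. In the computations that produce the anomaly formulas, however, the twist is a phase; see Eq.~(3.22) of~\cite{Zhou4} and Eq.~(2.4) of~\cite{YZ}. The difference is visible in two dimensions. For Hermitian $\hat Q$, the quantity $-\partial_\alpha^2[(\alpha-1)\bar S_\alpha]$ would be $4\pi^2$ times the variance of $H-\hat Q$, with $H$ the Hamiltonian. This is strictly positive at $\alpha=1$, whereas the actual $\bar S_\alpha$ is constant~\cite{twod}. All four inequalities therefore need a separate proof.

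In even dimensions the anomaly formulas take the form
\begin{equation}\label{sre}
s_\alpha=\frac{P(\nu)-P(1)}{\nu-1},\qquad\nu=\frac1\alpha,
\end{equation}
up to a positive normalization, with $P=\sum_kP_k\nu^k$ a polynomial. For $(1,0)$ theories $P$ is (\ref{rdef})~\cite{YZ}. Consider the three functions
\begin{align}
f_1&=s_\alpha=\sum_{k\geq1}P_k(1+\nu+\dots+\nu^{k-1}),\nonumber\\
f_2&=\alpha^2\partial_\alpha\Big[\frac{\alpha-1}{\alpha}s_\alpha\Big]=\sum_{k\geq1}kP_k\nu^{k-1},\\
f_3&=\partial_\alpha\big[(\alpha-1)s_\alpha\big]=\sum_{k\geq1}P_k\big[1+(k-1)\nu^k\big].\nonumber
\end{align}
The function $f_2$ is the density of $S-2\pi Q$~\cite{Zhou}, so the assumption made there is $P_1\geq0$. If $P_k\geq0$ for all $k\geq1$, each $f_b$ is a non-negative combination of powers of $1/\alpha$. In that case
\begin{equation}\label{tower}
(-\partial_\alpha)^nf_b\geq0\quad\text{for all }n\geq0,\ \alpha>0,\ b=1,2,3 .
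\end{equation}
The inequalities (\ref{Z1}) and (\ref{Z2}) are the members $(b,n)=(1,1),(3,1),(2,0),(3,0)$ of this hierarchy. We now verify the condition $P_k\geq0$.

\emph{$d=6$, $\mathcal N=(1,0)$.} Expanding (\ref{rdef}) gives
\begin{align}
P_1&=r_0-2r_1+r_2, & P_2&=r_1-2r_2+r_3,\nonumber\\
P_3&=r_2-2r_3, & P_4&=r_3 .
\end{align}
By the theorem $0<x_k<1/2$, so all four are positive in an interacting theory. Free multiplets add $P_\sH=(7\nu^4+30\nu^2+51)/240$ or $P_\sT=(\nu^4+30\nu^2+135\nu+33)/30$. Hence (\ref{tower}) holds with or without free factors. For interacting theories the assumption of~\cite{Zhou} holds with a margin:
\begin{equation}
\frac{(S-2\pi Q)_{\alpha\to\infty}}{\bar S_1}=1-x_1(2-x_2)>\frac13 .
\end{equation}

\emph{$d=6$, $\mathcal N=(2,0)$.} Here the twist has two weights $w_1,w_2\geq0$ with $w_1+w_2=1$~\cite{Zhou,Zhou6}. Put $u=w_1w_2\leq1/4$ and $\xi=\nu-1$. For the theory of type $\mathfrak g$,
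\begin{multline}
P=h^\vee\dim\mathfrak g\;(2+w_1\xi)^2(2+w_2\xi)^2\\
+\operatorname{rank}\mathfrak g\,\big[7\nu+(1+2u)\xi^2+u\xi^3+u^2\xi^4\big].
\end{multline}
Each factor $2+w_i\xi$ has non-negative coefficients in $\nu$. In the bracket, the coefficients of $\nu,\dots,\nu^4$ are $5-u-4u^2$, $1-u+6u^2$, $u-4u^2$ and $u^2$. All are non-negative, so (\ref{tower}) holds for every choice of weights.

\emph{$d=4$.} For $\mathcal N=1$ the prescription of~\cite{YZ} gives
\begin{equation}
24P=(\nu+2)^3\operatorname{Tr}R^3-(\nu+2)(\nu^2+2)\operatorname{Tr}R,
\end{equation}
with $\operatorname{Tr}R^3=\frac{16}9(5a-3c)$ and $\operatorname{Tr}R=16(a-c)$. Thus
\begin{equation}
P_1=\tfrac49(7a-3c),\quad P_2=\tfrac89a,\quad P_3=\tfrac4{27}(3c-2a).
\end{equation}
For the $SU(2)_R$ twist of an $\mathcal N=2$ theory, $P=4a\nu+c(\nu-1)^2$~\cite{Zhou4}, so $P_1=4a-2c$ and $P_2=c$. The collider bounds $1/2\leq a/c\leq3/2$~\cite{HM,HLMPR} make all these coefficients non-negative. In four dimensions the collider bounds therefore imply the whole hierarchy.

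\emph{$d=2$.} Here $P\propto c\,\nu$~\cite{twod}, and (\ref{tower}) is immediate.

\section{Applications}

\subsection{Six-dimensional SCFTs}

In terms of the three ratios, (\ref{dict}) becomes
\begin{align}
\frac ca&=\frac{14}3\,x_1(1+x_2+x_2x_3),\\
\frac{c_1}c&=\frac43-\frac{2x_2(1+2x_3)}{1+x_2+x_2x_3}.
\end{align}
The first expression increases with each $x_k$. The second decreases with $x_2$ and $x_3$. Their extremes on the region (\ref{thm}) are therefore at $r^+$ and $r^-$, which proves (\ref{main}). Both lower bounds there are attained by the E-string and both upper bounds by the $\su(3)$ theory. Numerically, $c_1/c$ lies between about $0.891$ and $1.028$, while the collider window runs from $0.556$ to $1.111$.

If free multiplets are allowed, $a/c$ is a weighted average over the factors. By (\ref{free}) and (\ref{main}),
\begin{equation}\label{withfree}
\frac{11}{42}\leq\frac ac\leq\frac{199}{168},
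\end{equation}
with equality only for free hypermultiplets or free tensor multiplets. This is the counterpart of the four-dimensional Hofman--Maldacena interval. It has been conjectured that the free scalar maximizes the ratio of $C_T$ to the universal entropy of a ball in $d=3$ and $d=5$~\cite{Bueno}. A free scalar in six dimensions has $a/c=10/63$~\cite{CDI2}, so (\ref{withfree}) proves the six-dimensional analogue for the theories considered here.

For the entropy itself, (\ref{sre}) gives
\begin{equation}
\frac{\bar S_\alpha}{\bar S_1}=1+\frac{1-\alpha}{\alpha}\,x_1\Big(1+\frac{x_2}{\alpha}+\frac{x_2x_3}{\alpha^2}\Big).
\end{equation}
At every $\alpha$ this ratio lies between its values in the E-string and $\su(3)$ theories. For instance,
\begin{equation}
\frac{5926}{9199}\leq\frac{\bar S_\infty}{\bar S_1}\leq\frac{2938}{4237}.
\end{equation}

\subsection{Other examples}

As a check on conventions, $r^+$ gives $c=454/5$, which agrees with the E-string value in~\cite{ChangLin}. Inside the window (\ref{main}) one finds $a/c\approx0.508$ for the rank-two E-string, $4/7$ for $(2,0)$ theories at large rank, $0.584$ for the $\mathfrak e_8$ node and $103/175$ for the $A_1$ $(2,0)$ theory.

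In odd dimensions the large $N$ results~\cite{NY,fived} have the form (\ref{sre}), with $P\propto(1+\nu)^2$ for $d=3$ and $P\propto(2+\nu)^3$ for $d=5$. They obey the full hierarchy (\ref{tower}). Our method does not reach odd-dimensional theories at finite $N$, where we leave (\ref{Z1}) and (\ref{Z2}) open.

\appendix
\section{A bound with arbitrary unpaired tensors}

Consider a unitary $(1,0)$ SCFT whose tensor branch has $n_H$ hyper, $n_T$ tensor and $n_V$ vector multiplets. Assume only that its simple gauge factors are among the gauge nodes used above, with a pairing that obeys (i). The other tensor multiplets may have arbitrary Green--Schwarz couplings, and $n_H$ is unrestricted. We show that $a/c>3/16$.

The Green--Schwarz term is $\frac12|\vec y\,c_2(R)-\frac14\vec K\,p_1|^2$, with vectors in Euclidean $\mathbb R^{n_T}$. The instanton strings have charges $\vec e_i$ with $\vec e_i\cdot\vec e_j=\Omega_{ij}$, $\vec e_i\cdot\vec y=y_i$ and $\vec e_i\cdot\vec K=K_i$~\cite{CDI3}. From (\ref{weyl}),
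\begin{equation}
7a=12|4\vec y+\vec K|^2+\tfrac1{30}(11n_H+199n_T-251n_V).
\end{equation}
Project onto the span of the $\vec e_i$ and drop the off-diagonal entries of $\Omega^{-1}$. Using (\ref{rho}) and (\ref{dim}),
\begin{equation}
|4\vec y+\vec K|^2\geq\sum_i\frac{(3+\rho_i)^2y_i^2}{n_i}\geq\frac{121}{36}\,n_V .
\end{equation}
Hence $7a\geq31n_V$. Equation (\ref{weyl}) also gives the identity $7a=6c_1-2c-6\kappa_4$. The Green--Schwarz term does not contain $p_2$, so $-60\kappa_4=n_H+29n_T-n_V$. The collider bound $c_1\geq5c/9$~\cite{CDI2} then yields
\begin{equation}
7a\geq\frac43c-\frac{n_V}{10}\geq\frac43c-\frac{7a}{310}.
\end{equation}
Therefore $a/c\geq1240/6531>3/16$. This makes the positivity theorem of~\cite{CDI3} quantitative, and the bound still exceeds the free scalar value $10/63$.

\end{document}
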